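\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mbX}{\mathcal X}
\newcommand{\mbY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}

\title{A Short Proof of Zhang's Upper Bound for\\ Lindstr\"om's Unique-Sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nonempty sets $\mbX,\mbY\subseteq\{0,1\}^n$ form a \emph{unique-sum pair} if the integer sums $\bx+\by$ with $\bx\in\mbX$ and $\by\in\mbY$ are all different. Write $M(n)$ for the largest possible value of $|\mbX||\mbY|$. Zhang recently lowered Lindstr\"om's upper bound on $\lim_{n\to\infty}\frac1n\log_2M(n)$ from $3/2$ to about $1.4884$, and Yu iterated Zhang's projection argument to reach about $1.4801$. We give a short, self-contained proof of Zhang's theorem by showing that, for every $n$,
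$$
\frac1n\log_2M(n)\leq\frac32-\frac{1-\ln2}{16+2\ln2}\approx1.4824 .
$$
The proof estimates the single quantity $\E[2^W]\,\E[2^{-W}]$, where $W$ is the Hamming distance between random elements of $\mbX$ and $\mbY$. Counting bounds it from above, and Jensen's inequality with two explicit weights bounds it from below. Inserting a known estimate for the binary entropy function into the same proof lowers the constant to $1.4776$.
\end{abstract}

\section{Problem Formulation and Main Result}

Let $\mbX$ and $\mbY$ be nonempty subsets of $\{0,1\}^n$, with vectors added and subtracted in $\mathbb Z^n$. We call $(\mbX,\mbY)$ an \emph{$n$-dimensional unique-sum pair} if distinct elements $(\bx,\by)$ of $\mbX\times\mbY$ have distinct sums $\bx+\by$. The largest value of $|\mbX||\mbY|$ over such pairs is written $M(n)$, and the \emph{optimal rate} is
\begin{align*}
R\triangleq\lim_{n\to\infty}\frac1n\log M(n),
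\end{align*}
where $\log$ always has base $2$. Lindstr\"om~\cite{Lindstrom} proved in 1969 that this limit exists and lies between $\frac12\log6$ and $\frac32$.

In the language of information theory, $R$ is the zero-error sum capacity of the two-user binary adder channel. Constructions have raised the lower bound to $1.3184$~\cite{Balogh} and then to $1.3186$~\cite{Yu}. For a long time the upper bound was improved only for very unbalanced pairs~\cite{UrbankeLi,OS,AKKN}. Zhang~\cite{Zhang} was the first to prove $R<3/2$, with a bound of about $1.4884$. That proof projects a unique-sum pair to a system of pairs of lower dimension and applies an entropy bound of Ordentlich and Shayevitz~\cite{OS} for such systems. Yu~\cite{Yu} gave a direct proof of the entropy estimate that is needed, repeated the projection, and obtained $R<1.48007$ from a differential inequality evaluated by interval arithmetic.

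We prove Zhang's theorem by a different and shorter route. Its statement involves the binary entropy function $h(p)\triangleq-p\log p-(1-p)\log(1-p)$, with $0\log0=0$, and the function
\begin{align*}
\Gamma(\eta)\triangleq1+h(\eta)-2h\bigg(\frac{1-\sqrt{1-2\eta}}2\bigg),\qquad\eta\in[0,\,1/2].
\end{align*}
For $\beta\in[0,\,1/3]$, the equation $\Gamma(\eta)=\beta$ has exactly one solution in $[1/3,\,1/2]$ (see Lemma~\ref{lem:Gamma}), which we denote by $\Gamma^{-1}(\beta)$. We also put
\begin{align*}
\kappa\triangleq\ln2\qquad\text{and}\qquad R^*\triangleq\frac32-\frac{1-\kappa}{16+2\kappa}\approx1.4824 .
\end{align*}

\begin{theorem}\label{thm:main}
For $0<\alpha\leq1/4$, let $\eta_\alpha\triangleq\Gamma^{-1}\big(\alpha/(1-\alpha)\big)$ and
\begin{align}
R_\alpha\triangleq h(\alpha)-\frac12h(2\alpha)+(1-\alpha)\big[h(\eta_\alpha)+1-\eta_\alpha\big].\label{eq:R-alpha}
\end{align}
Then
\begin{align*}
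R\leq R^*<\inf_{0<\alpha\leq1/4}R_\alpha .
\end{align*}
\end{theorem}

The inequality between the two outer terms is Zhang's theorem~\cite[Thm.~1.1]{Zhang}.

\begin{remark}
The proof of $R\leq R^*$ works with the given pair in its own dimension. It needs no projections, no entropy bound for systems or for sums of bits, no asymptotic estimates, and no optimization over parameters. Its tools are Jensen's inequality, the chain rule for entropy, and the Taylor series of $h$. The function $\Gamma$ appears only when $R^*$ is compared with $R_\alpha$, and the only numerical fact used there is $\ln2<3/4$. Remark~\ref{rem:sharper} shows that changing one step gives $R<1.4776$, which also improves Yu's upper bound.
\end{remark}

The ingredients have the following origins. The counting step is van Tilborg's~\cite{vanTilborg}, in the weighted form used by Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN}. These authors, like Urbanke and Li~\cite{UrbankeLi}, combine it with an isoperimetric lower bound on the number of close pairs, which is weak for sets such as antipodal Hamming balls. We treat close and distant pairs together, as Chakrabarti and Regev~\cite{CR} do for the gap-Hamming problem; see also the anti-concentration results of Rao and Yehudayoff~\cite{RY}. Our weights come from reading one vector forwards and the other backwards. Couplings of this kind were introduced for recovering pairs by Demin, whose construction we know from Sha's account~\cite[Lemma~4.1]{Sha}. A Gaussian coupling by time reversal was used earlier by Courtade, Fathi and Mikulincer~\cite{CFM}. Our contribution is to derive Proposition~\ref{prop:moments} from an explicit symmetric pair of such couplings and to apply it to unique-sum pairs. Everything needed for Theorem~\ref{thm:main} is proved below.

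Section~\ref{sec:moments} gives a lower bound on exponential moments of the Hamming distance between two arbitrary sets. Section~\ref{sec:pair} bounds the same moments from above for a unique-sum pair and deduces $R\leq R^*$. Section~\ref{sec:proof} compares $R^*$ with $R_\alpha$.

\section{Exponential Moments of the Hamming Distance}\label{sec:moments}

Given nonempty sets $\mbX,\mbY\subseteq\{0,1\}^n$, let $\bX=(X_1,\dots,X_n)$ and $\bY=(Y_1,\dots,Y_n)$ be independent and uniform on $\mbX$ and $\mbY$. Their Hamming distance is
\begin{align*}
W\triangleq\sum_{i=1}^nW_i,\qquad\text{where}\quad W_i\triangleq X_i+Y_i-2X_iY_i .
\end{align*}
We write $r\triangleq\frac1n\log(|\mbX||\mbY|)$. The next proposition says that $W$ must fluctuate when $r$ is large. It does not assume that sums are unique.

\begin{proposition}\label{prop:moments}
For all nonempty $\mbX,\mbY\subseteq\{0,1\}^n$,
\begin{align*}
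\log\E\big[2^W\big]+\log\E\big[2^{-W}\big]\geq\frac n8\big(1-2\kappa(2-r)\big).
\end{align*}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:moments}}

For $t\in[-1,\,1]$, let
\begin{align}
D(t)\triangleq1-h\Big(\frac{1-t}2\Big)
=\frac{(1+t)\log(1+t)+(1-t)\log(1-t)}2
=\sum_{j\geq1}c_jt^{2j},\label{eq:D}
\end{align}
where $c_j=1/\big(2\kappa j(2j-1)\big)$. The coefficients are positive and add up to $D(1)=1$, so
\begin{align}
\frac{t^2}{2\kappa}\leq D(t)\leq t^2.\label{eq:D-bounds}
\end{align}

Write $\bX_{<i}=(X_1,\dots,X_{i-1})$ and $\bY_{>i}=(Y_{i+1},\dots,Y_n)$, and define $\bX_{\leq i}$ and $\bY_{\geq i}$ likewise. We predict the bits of $\bX$ from the left and those of $\bY$ from the right:
\begin{align*}
P_i\triangleq\E[X_i\mid\bX_{<i}],\qquad
Q_i\triangleq\E[Y_i\mid\bY_{>i}],\qquad
Z_i\triangleq(X_i-P_i)(Y_i-Q_i).
\end{align*}
Thus $Z_i$ is a function of $(\bX_{\leq i},\bY_{\geq i})$. The value actually taken by $X_i$ has positive conditional probability, so $|X_i-P_i|<1$ and hence $|Z_i|<1$. The two weights
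\begin{align*}
F_+\triangleq\prod_{i=1}^n(1+Z_i)\qquad\text{and}\qquad F_-\triangleq\prod_{i=1}^n(1-Z_i)
\end{align*}
are therefore positive. The following property is an instance of the opposite-order coupling lemma~\cite[Lemma~4.1]{Sha}. For these weights it can be read off by expanding the product.

\begin{lemma}\label{lem:weights}
Let $1\leq i\leq n$, and let $G$ be a real function of $(\bX_{\leq i},\bY_{\geq i})$. Then
\begin{align*}
\E[F_\pm G]=\E[(1\pm Z_i)G].
\end{align*}
In particular, $\E[F_\pm]=1$.
\end{lemma}

\begin{proof}
It is enough to show that $T\triangleq G\prod_{k\in S}Z_k$ has mean zero whenever $S\subseteq\{1,\dots,n\}$ contains an index other than $i$. Suppose that $j=\max S>i$. Then $T$ is $X_j-P_j$ times a function of $(\bX_{<j},\bY)$, and $\E[X_j-P_j\mid\bX_{<j},\bY]=0$ because $\bX$ and $\bY$ are independent. Otherwise $j=\min S<i$. Then $T$ is $Y_j-Q_j$ times a function of $(\bX,\bY_{>j})$, and $\E[Y_j-Q_j\mid\bX,\bY_{>j}]=0$. For the last assertion, take $G=1$ and note that $\E[Z_i]=\E[X_i-P_i]\,\E[Y_i-Q_i]=0$.
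\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
By Lemma~\ref{lem:weights}, $F_+$ and $F_-$ are probability densities. Jensen's inequality for these densities gives
\begin{align*}
\log\E\big[2^{\mp W}\big]
=\log\E\bigg[F_\pm\cdot\frac{2^{\mp W}}{F_\pm}\bigg]
&\geq\E\big[F_\pm\,(\mp W-\log F_\pm)\big]\\
&=\sum_{i=1}^n\E\Big[(1\pm Z_i)\big(\mp W_i-\log(1\pm Z_i)\big)\Big],
\end{align*}
where the last step is Lemma~\ref{lem:weights} with $G=\mp W_i-\log(1\pm Z_i)$. Adding the inequalities for the two signs and using \eqref{eq:D}, we get
\begin{align*}
\log\E\big[2^W\big]+\log\E\big[2^{-W}\big]\geq2\sum_{i=1}^n\E\big[-Z_iW_i-D(Z_i)\big].
\end{align*}

Conditionally on $(\bX_{<i},\bY_{>i})$, the bits $X_i$ and $Y_i$ are independent with means $P_i$ and $Q_i$. Hence $Z_iX_i$ and $Z_iY_i$ have conditional mean zero, while $Z_iX_iY_i$ and $Z_i^2$ both have conditional mean
\begin{align*}
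V_i\triangleq P_i(1-P_i)\,Q_i(1-Q_i).
\end{align*}
It follows that $\E[-Z_iW_i]=2\E[V_i]$, and that $\E[D(Z_i)]\leq\E[Z_i^2]=\E[V_i]$ by \eqref{eq:D-bounds}. Therefore
\begin{align}
\log\E\big[2^W\big]+\log\E\big[2^{-W}\big]\geq2\sum_{i=1}^n\E[V_i].\label{eq:variance}
\end{align}

With $u=1-2P_i$ and $v=1-2Q_i$, the lower bound in \eqref{eq:D-bounds} yields
\begin{align}
16V_i=(1-u^2)(1-v^2)\geq1-u^2-v^2\geq1-2\kappa\big(2-h(P_i)-h(Q_i)\big).\label{eq:pinsker}
\end{align}
The chain rule for entropy, applied forwards to $\bX$ and backwards to $\bY$, gives
\begin{align}
\sum_{i=1}^n\E\big[h(P_i)+h(Q_i)\big]=H(\bX)+H(\bY)=nr.\label{eq:chain}
\end{align}
Substituting \eqref{eq:pinsker} and \eqref{eq:chain} into \eqref{eq:variance} finishes the proof.
\end{proof}

\section{From a Unique-Sum Pair to a Rate Bound}\label{sec:pair}

We keep the notation of Section~\ref{sec:moments}. Uniqueness of sums enters only through the following form of van Tilborg's counting argument~\cite{vanTilborg,AKKN}.

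\begin{lemma}\label{lem:counting}
If $(\mbX,\mbY)$ is an $n$-dimensional unique-sum pair, then
\begin{align*}
\log\E\big[2^W\big]+\log\E\big[2^{-W}\big]\leq n(3-2r).
\end{align*}
\end{lemma}

\begin{proof}
The sums $\bx+\by$ are distinct elements of $\{0,1,2\}^n$, and the Hamming distance between $\bx$ and $\by$ is the number of ones in $\bx+\by$. Summing over all of $\{0,1,2\}^n$ gives
\begin{align*}
|\mbX||\mbY|\cdot\E\big[2^W\big]\leq(1+2+1)^n=4^n.
\end{align*}
The differences $\bx-\by\in\{-1,0,1\}^n$ are distinct too, because $\bx-\by=\bx'-\by'$ means $\bx+\by'=\bx'+\by$. The distance is also the number of nonzero entries of $\bx-\by$, so
\begin{align*}
|\mbX||\mbY|\cdot\E\big[2^{-W}\big]\leq\Big(\frac12+1+\frac12\Big)^n=2^n.
\end{align*}
Now multiply the two inequalities and take logarithms.
\end{proof}

\begin{proposition}\label{prop:rate}
For every $n\geq1$, we have $\frac1n\log M(n)\leq R^*$.
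\end{proposition}

\begin{proof}
For a unique-sum pair, Proposition~\ref{prop:moments} and Lemma~\ref{lem:counting} give $1-2\kappa(2-r)\leq8(3-2r)$. This rearranges to $r\leq(23+4\kappa)/(16+2\kappa)=R^*$.
\end{proof}

\begin{remark}\label{rem:sharper}
The following refinement is not needed for Theorem~\ref{thm:main}. Tops\o e's power-type bound~\cite{Topsoe} states that $h(p)\leq\big(4p(1-p)\big)^{1/\ln4}$ for all $p\in[0,\,1]$. Writing $t_+=\max\{t,0\}$, we may therefore replace \eqref{eq:pinsker} by
\begin{align*}
16V_i\geq\big(h(P_i)h(Q_i)\big)^{\ln4}\geq\big(h(P_i)+h(Q_i)-1\big)_+^{\ln4}.
\end{align*}
The function $t\mapsto t_+^{\ln4}$ is convex, so \eqref{eq:chain} gives $16\sum_i\E[V_i]\geq n(r-1)_+^{\ln4}$. By \eqref{eq:variance} and Lemma~\ref{lem:counting}, every unique-sum pair satisfies
\begin{align*}
r+\frac1{16}(r-1)_+^{\ln4}\leq\frac32 .
\end{align*}
The left side is continuous and increasing in $r$. It exceeds $3/2$ at $r=1.4776$, since $0.4776^{\ln4}>0.3589>16\cdot0.0224$. Hence $R<1.4776$.
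\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:rate} gives $R\leq R^*$, so only the comparison of $R^*$ with $R_\alpha$ is left. We begin with the facts about $\Gamma$, including those that make $\Gamma^{-1}$ well defined.

\begin{lemma}\label{lem:Gamma}
The continuous function $\Gamma$ is strictly decreasing on $[0,\,1/2]$. It satisfies $\Gamma(1/2)=0$, $\Gamma(1/3)>1/3$, and $\Gamma(\eta)\leq(1-2\eta)/\kappa$ for all $\eta\in[0,\,1/2]$.
\end{lemma}

\begin{proof}
Put $z=1-2\eta\in[0,\,1]$. By \eqref{eq:D},
\begin{align*}
\Gamma(\eta)=2D(\sqrt z)-D(z)=\sum_{j\geq1}c_j\big(2z^j-z^{2j}\big).
\end{align*}
Each term vanishes at $z=0$ and is strictly increasing in $z$. Since $\kappa<3/4$, we have $c_1=1/(2\kappa)>2/3$, so at $z=1/3$ the first term alone is $5c_1/9>1/3$. The terms with $j\geq2$ add up to at most $2(1-c_1)z^2$, and thus $\Gamma(\eta)\leq2c_1z+(2-3c_1)z^2\leq z/\kappa$.
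\end{proof}

Let $0<\alpha\leq1/4$ and $\beta=\alpha/(1-\alpha)\in(0,\,1/3]$. Lemma~\ref{lem:Gamma} shows that $1/3\leq\eta_\alpha\leq(1-\kappa\beta)/2$. The function $h(\eta)+1-\eta$ has derivative $\log\frac{1-\eta}{2\eta}\leq0$ on $[1/3,\,1/2]$. Evaluating it at $(1-\kappa\beta)/2$ therefore gives
\begin{align}
h(\eta_\alpha)+1-\eta_\alpha\geq\frac32+\frac{\kappa\beta}2-D(\kappa\beta).\label{eq:bracket}
\end{align}
Moreover, since $1+\beta=1/(1-\alpha)$ and $1-\beta=(1-2\alpha)/(1-\alpha)$,
\begin{align}
h(\alpha)-\frac12h(2\alpha)
=\alpha-(1-\alpha)\log(1-\alpha)+\frac{1-2\alpha}2\log(1-2\alpha)
=\alpha+(1-\alpha)D(\beta).\label{eq:identity}
\end{align}
Comparing the series \eqref{eq:D} term by term gives $D(\beta)-D(\kappa\beta)\geq(1-\kappa^2)\beta^2/(2\kappa)$. We insert \eqref{eq:bracket} and \eqref{eq:identity} into \eqref{eq:R-alpha}, use $\alpha=(1-\alpha)\beta$, and then maximize a quadratic in $\beta$:
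\begin{align*}
\frac32-R_\alpha
&\leq(1-\alpha)\bigg[\frac{(1-\kappa)\beta}2-D(\beta)+D(\kappa\beta)\bigg]\\
&\leq(1-\alpha)\,\frac{1-\kappa}2\bigg[\beta-\frac{1+\kappa}{\kappa}\beta^2\bigg]
\leq(1-\kappa)\,\frac{\kappa}{8(1+\kappa)} .
\end{align*}
Finally, $\kappa<3/4$ implies $\frac{\kappa}{8(1+\kappa)}<\frac1{18}<\frac1{16+2\kappa}$. Consequently,
\begin{align*}
\inf_{0<\alpha\leq1/4}R_\alpha\geq\frac32-\frac{1-\kappa}{18}>R^*\geq R,
\end{align*}
which is the assertion of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Lindstrom}
B.~Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol.~6, pp.~402--407, 1969.

\bibitem{Balogh}
J.~Balogh, T.~Nguyen, P.~R.~J. \"Osterg{\aa}rd, E.~P. White, and M.~Wigal, ``Improving uniquely decodable codes in binary adder channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025; arXiv:2312.11723.

\bibitem{Yu}
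L.~Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.

\bibitem{UrbankeLi}
R.~Urbanke and Q.~Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in \emph{Proc. IEEE Information Theory Workshop}, 1998.

\bibitem{OS}
O.~Ordentlich and O.~Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol.~30, pp.~1032--1045, 2016.

\bibitem{AKKN}
P.~Austrin, P.~Kaski, M.~Koivisto, and J.~Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~1368--1373, 2018.

\bibitem{Zhang}
R.~Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.

\bibitem{vanTilborg}
H.~C.~A. van Tilborg, ``An upper bound for codes in a two-access binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~112--116, 1978.

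\bibitem{CR}
A.~Chakrabarti and O.~Regev, ``An optimal lower bound on the communication complexity of gap-Hamming-distance,'' \emph{SIAM J. Comput.}, vol.~41, 2012; arXiv:1009.3460.

\bibitem{RY}
A.~Rao and A.~Yehudayoff, ``Anti-concentration and the exact gap-Hamming problem,'' arXiv:2201.01374, 2022.

\bibitem{Sha}
Z.~Sha, ``A two-way transport bound for recovering pairs and the AND-OR interference channel,'' arXiv:2612.38972, 2026.

\bibitem{CFM}
T.~A. Courtade, M.~Fathi, and D.~Mikulincer, ``Stochastic proof of the sharp symmetrized Talagrand inequality,'' arXiv:2407.09465, 2024.

\bibitem{Topsoe}
F.~Tops\o e, ``Bounds for entropy and divergence for distributions over a two-element set,'' \emph{J. Inequal. Pure Appl. Math.}, vol.~2, no.~2, Art.~25, 2001.

\end{thebibliography}

\end{document}
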